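# Full replica-symmetry breaking for directed polymers in a translation-invariant medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed polymers with fixed end points on the square lattice are studied analytically for a new ensemble of correlated site disorder. The potential is bounded, translation invariant and mixing, and it depends neither on the system size nor on the temperature. For every temperature $T\le 1/2$, the joint distribution of all replica overlaps is proved to converge to that of a Ruelle probability cascade. The shape of the Parisi function can be prescribed freely. Hence a polymer in $1+1$ dimensions can exhibit full replica-symmetry breaking, with a continuous overlap distribution, exact ultrametricity and the sample-to-sample fluctuations of mean-field theory. In addition, the transition of Hartmann's *Hash* and *Mondrian* ensembles is shown to be of first order, at $T_c=1/\ln 2$.

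---

Mean-field spin glasses possess a low-temperature phase whose states form a hierarchy [1,2]. This *replica-symmetry breaking* (RSB) shows up as a broad, sample-dependent distribution of overlaps and an ultrametric phase space. On finite-dimensional lattices it has been obtained, for example, with infinitely many spin components [3] or with size-dependent random fields [4]. For the directed polymer in a random medium, one-step RSB occurs on trees [5], and full RSB has been proved in the limit of infinitely many transverse dimensions [6]. In low dimensions with uncorrelated disorder, simulations find neither ultrametricity [7] nor RSB [8]. Hartmann [9] observed numerically that patterns of attractive segments can give broad overlap distributions and a trend towards ultrametricity in $1+1$ dimensions. Similar evidence exists for Ulam's problem [10]. These findings rest on extrapolation. Moreover, the patterns of Ref. [9] change with the system size and are attached to the end points of the polymer.

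Here the complete Parisi structure is proved for the polymer geometry of Ref. [9], in a single medium that contains no information on the size or the end points. The medium stores tree-shaped energy landscapes of all lengths. The difficulty is to make a polymer of arbitrary length select exactly one of them, traverse it from end to end, and sample it without bias. The use of rare "highways" on all scales, thinned where they collide, is borrowed from stationary first-passage percolation [11,12].

A polymer $P$ is a path of $n=2L$ steps, each to the right or upwards, from $(0,0)$ to $(L,L)$. Its probability is $e^{-\beta E(P)}/Z$, where $\beta=1/T$ and $E(P)=\sum_{p\in P}V(p)$. The coordinates $\tau=x+y$ (time) and $\xi=y-x$ are used, together with the shifted potential $u=V+1\in[0,1]$. Sites with $V=0$ are called *empty*.

The input of the construction is a sequence of random *trees*. Tree number $k$ has $M\le k$ leaves, random energies $E_\ell\in[0,k]$, and fixed overlaps in $[0,1]$ satisfying

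$$Q_{\ell\ell}=1,\qquad Q_{\ell\ell'}=\min_{\ell\le i<\ell'}Q_{i,i+1}\quad(\ell<\ell').$$

Every finite ultrametric can be ordered in this way [13]. A replica of the tree is a leaf drawn with probability proportional to $e^{-\beta E_\ell}$.

For every $k\ge k_0$, where $k_0$ is a large constant, define

$$\lambda=k!,\quad \epsilon_k=\lambda^{-2},\quad \Omega=\lambda^4,\quad s=\lambda^5,\quad \Lambda=k^8\lambda^8,\quad \omega=\ln k,$$
$$R=k^{10},\quad J=2R^3,\quad W=10kJ,\quad H=WJ^2 .$$

A subscript is added when another value of $k$ is meant. The symbol $O^*(X)$ denotes a quantity bounded by $X$ times a fixed power of $k$. Every such power is $\lambda^{o(1)}$.

The ensemble, called *Railway*, consists of *ribbons*. A ribbon of type $k$ has an anchor site, a parameter $D\in[\lambda^6,k\lambda^6]$, a fee $f\in[0,1]$ and a sample of tree $k$. It is built as follows.

- *Grid.* Relative to the anchor, vertices lie at $(\tau,\xi)=s(i,h)$, with $0\le i\le\Lambda/s$, $|h|\le H$ and $i+h$ even. *Edges* are the straight segments from $(i,h)$ to $(i+1,h\pm1)$. The *depth* of a vertex is $z=H-|h|$, and the two halves of the grid are mirror images. The zigzag between depths 0 and 1 is a *rim*. The *frame* is the rectangle extending $200Hs$ beyond the grid in both $\tau$ and $\xi$. Its sites off the grid are empty.

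- *Gates.* Let $\Delta$ be the multiple of $2s$ nearest to $\omega^2D/\epsilon_{k-1}$. Gate $m=1,2,\dots$ is located a time $m\Delta$ after the anchor, so there are at most $R$ gates. An edge starting at gate $m$ at depth $z$ has the *toll* $4W(R^2+m)(J-\lfloor\sqrt{z/W}\rfloor)$. Put $\Phi(a,b)=\sum_{m=a}^b(R^2+m)<J$. The quotient and remainder of $\Phi$ modulo $R^2$ determine $b-a$ and $a+b$. Thus different pairs $(a,b)$ have different $\Phi$.

- *Tracks.* For each pair of gates with $b\ge a+5$, a track runs from gate $a$ to gate $b$. Its rail $\ell=1,\dots,M$ is the zigzag between the depths $W\Phi^2+2\ell-2$ and $W\Phi^2+2\ell-1$. Rail 1 is open from the start. Rail $\ell+1$ opens after a fraction $Q_{\ell,\ell+1}$ of the time from gate $a+2$ to gate $b-2$. *Route* $\ell$ runs on the deepest open rail among $1,\dots,\ell$, and changes rails by straight descents. Just before gate $b-2$, one last straight descent from rail 1 collects all routes onto rail $M$. The opening times are shifted by $O(k^2)$ edges so that all descents are separated in time. The track is the union of the routes. The edge of route $\ell$ just before the last descent begins carries the energy $E_\ell$.

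- *Potential.* Edges of rims and tracks are *free*. For an edge $e$, let $I_e$ be its toll, if any, plus 1 if it is not free. Its charge is $\Omega I_e+f$, plus $E_\ell$ if it carries that energy. All grid sites have $u=\epsilon_k$, to which each charge is added, spread evenly over the middle third of its edge. Charges are $O^*(\lambda^4)\ll s$, so $u\le1$.

- *Placement.* For each $k$, every site receives an independent priority and an independent value, both uniform on $[0,1]$. Let $Y_k(p)$ be the value at the site of least priority within distance $\lambda^9$ of $p$, and put $D_k(p)=\lambda^6k^{Y_k(p)}$. Given these fields, each site $p$ independently anchors a candidate ribbon with probability $1/(\Lambda D_k(p))$. The candidate has parameter $D_k(p)$, an independent uniform fee and an independent tree sample. It is deleted if its frame meets that of another candidate of equal or higher type. Sites outside the surviving frames are empty.

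Three properties of a track will be needed. First, routes $\ell$ and $\ell'$ coincide for a fraction $Q_{\ell\ell'}$ of its duration, up to $O(\Delta)$ sites. Second, the routes are the only directed paths through it, because its edges only branch before the last descent and only merge during it. Third, all routes have the same number of turns. Indeed, each route steps deeper at all even $i$ and at exactly $M-1$ odd $i$, and each remaining step produces two turns.

The potential is a translation-covariant function of independent variables, hence stationary and mixing. Where the parameters of type $j$ are at least $D$, a rectangle of duration $O(\Lambda_j)$ and width $w$ meets on average

$$O(w/D)+\lambda_j^{-1+o(1)}\tag{1}$$

candidate frames of type $j$. Consequently, discarding all types above $k$ changes $V(p)$ with probability at most $\lambda_{k+1}^{-1+o(1)}$. The remaining potential has a range of dependence $O(\lambda_k^9)$. Correlations therefore decay with distance $r$ at least as fast as $r^{-1/9+o(1)}$.

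The overlap of two polymers is $q_{12}=|P_1\cap P_2|/(n+1)$. The *overlap array* is the joint distribution of the overlaps of any finite number of independent replicas, averaged over the disorder. The main result is the following.

**Theorem.** *(A) Let $0<T\le1/2$. If the overlap array of tree $k$ at temperature $T$ converges as $k\to\infty$, then that of the polymer in the Railway ensemble converges to the same limit as $L\to\infty$.*

*(B) Let $\chi:[0,1)\to[0,1]$ be nondecreasing and right-continuous. The trees can be chosen such that, for all $0<T\le1/2$, the limit is the Ruelle probability cascade with Parisi function*

$$x(q)\equiv\mathrm{Prob}(q_{12}\le q)=2T\chi(q),\qquad 0\le q<1.\tag{2}$$

Part (A) is proved in five steps. "Likely" means with probability tending to one as $L\to\infty$.

The first step locates the relevant ribbons. Write $D_j=D_j(0)$ and

$$n_j=D_j/\epsilon_{j-1}=\lambda_j^8\,j^{Y_j(0)-2}.$$

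From now on $k$ is defined by $n_k\le n<n_{k+1}$, and $D=D_k$. For given $n$, the index $k$ takes at most two values, which diverge with $n$. Also $k^{-2}\lambda^8\le n\le(k+1)^7\lambda^8$, so $n/\Lambda=O(1/k)$. The following properties of the disorder are likely.

(i) $\omega^3n_k\le n\le n_{k+1}/\omega^3$. In particular, $\Delta/n=O(1/\omega)$.

(ii) No frame of type above $k$ meets the box $B=\{0\le\tau\le n,\ |\xi|\le D_{k+1}/\omega\}$.

(iii) On either side of the axis $\xi=0$, the nearest type-$k$ grid in the slab $0\le\tau\le n$ spans the whole slab. It has parameter $D$, lies at a distance $r_\pm\in[D/\omega,\omega D]$, and has no gate within $\Delta/\sqrt\omega$ of $\tau=0$ or $\tau=n$.

Property (i) holds because $\ln n_j$ is uniform on an interval of length $\ln j$, which is much larger than $\ln\ln j$.

For $j=k,k+1$, the field $Y_j$ is likely constant within distance $O(\Lambda_j)$ of the origin, because $\Lambda_j\ll\lambda_j^9$. Equation (1) then bounds the mean number of frames violating (ii) by $O(1/\omega)$ for type $k+1$, and by $O(k^{-5})$ for all higher types together.

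Type-$k$ candidates meeting the slab occur with asymptotic density $1/(2D)$ per unit of $\xi$. So the nearest one on either side is at an asymptotically exponential distance of order $D$, and its anchor time is uniformly distributed. It fails to span the slab with probability $O(1/k)$, and it violates the gate condition with probability $O(\omega^{-1/2})$. By Eq. (1), the probability that any candidate within distance $2\omega D$ of the axis is deleted is $O^*(1/\lambda)$. This proves (iii).

Fix a realization with (i)–(iii), and call these two ribbons $+$ and $-$.

The second step is an entropy bound. Take $\epsilon=0$ or $\epsilon=\epsilon_k$. The *cost* $U_\epsilon(\Gamma)$ of a path $\Gamma$ is the sum of $u-\epsilon$ over all its sites but the last. For $\epsilon=\epsilon_k$, only paths avoiding grids of type above $k$ are admitted, so costs are nonnegative. For paths of any fixed length $m\le n$ from any given site,

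$$\sum_\Gamma e^{-U_\epsilon(\Gamma)}\le A^{1+3m/s}\le e^{\Theta},\qquad A=4(n+2)^4,\tag{3}$$

where $\Theta=(1+3n/s)\ln A=O^*(\lambda^3)$.

To see this, cut the path into blocks. From an empty site, a block is a single step, with total weight $2e^{-(1-\epsilon)}\le1$. From a grid site of type $j$, a block has $t=s_j/3$ steps, or fewer if the path ends earlier. Such a block stays in its frame and meets at most one horizontal and one vertical grid line. The contact times with each line form an interval, giving at most $(t+2)^4$ contact patterns. Given the pattern, all but at most two of the steps from grid sites are forced. Each step from an empty site contributes at most $2e^{-(1-\epsilon)}\le e^{-(\epsilon_j-\epsilon)}$. The block thus has total weight at most

$$4(t+2)^4e^{-(\epsilon_j-\epsilon)t}\le A.$$

For a complete block with $j<k$ or $\epsilon=0$, this weight is even below 1, since then $(\epsilon_j-\epsilon)t\ge\lambda_j^3/6$. Induction on $m$ gives Eq. (3).

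It follows that likely, for every admitted piece $\Gamma$ of the polymer and every admitted path $\Gamma'$ with the same ends,

$$U_\epsilon(\Gamma)\le2U_\epsilon(\Gamma')+2\Theta .\tag{4}$$

Indeed, condition on the positions at two times, and let $U'$ be the least cost between them. Since $\beta\ge2$, a violation has probability at most $e^{\beta U'}e^{-(\beta-1)(2U'+2\Theta)}e^\Theta\le e^{-\Theta}\le1/A$. There are only $O(n^2)$ pairs of times.

Transverse motion is expensive. A path inside $B$ with net displacement $\delta\xi$ obeys

$$U_\epsilon\ge0.9\,|\delta\xi|-O^*(\lambda^5).\tag{5}$$

During one stay in a frame of type $j$, the displacement between the first and the last grid site is at most $2H_js_j$. Except in the initial stay, the path must first cross at least $200H_js_j-1$ empty sites to reach the grid. A path with $N$ empty sites therefore has $|\delta\xi|\le1.02N+O^*(\lambda^5)$, which gives Eq. (5).

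The third step confines the polymer to one ribbon. Compare it with the path that goes straight to the near rim of $+$, follows the rim, and returns straight to the end point. This path has

$$U_{\epsilon_k}\le2r_++O^*(\lambda^5),\qquad U_0=U_{\epsilon_k}+n\epsilon_k=O(D_{k+1}/\omega^3).$$

By Eqs. (4) and (5) with $\epsilon=0$, the polymer stays in $B$. All its pieces are thus admitted for $\epsilon=\epsilon_k$, the value used from here on.

Equation (4) now bounds its cost by $5\omega D$. Each site off the type-$k$ grids costs at least $\epsilon_{k-1}/2$, so there are at most $10\omega n_k=O(\Delta/\omega)$ such sites. Hence the polymer reaches the near rim of $+$ or $-$.

It cannot reach both. Suppose that $r_+\le r_-$ and that it visits $+$ before $-$. By Eq. (5), the piece from the visit of $+$ to the end point costs at least $2.7r_+-O^*(\lambda^5)$. Following the rim of $+$ and then returning costs at most $r_++O^*(\lambda^5)$. This contradicts Eq. (4), because $r_+\ge\lambda^6/\omega$. For the opposite order of visits, use the piece from the origin to the visit of $+$. The case $r_-\le r_+$ is symmetric.

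Let $p$ and $p'$ be the first and the last site of the polymer on the visited rim. They lie within a time $O(\Delta/\omega)$ of its two ends. By (iii), all gates in the slab, numbered $a,\dots,b$, lie between them, at a time distance of at least $\Delta/(2\sqrt\omega)$ from both. By (i), $b-a\to\infty$. The rim joins $p$ to $p'$ at cost $O^*(\lambda^4)$. By Eq. (4), the polymer has only $O^*(\lambda^4)<s/4$ empty sites between $p$ and $p'$. In particular, it does not leave the frame there.

An excursion from the grid with at most $s/4$ empty sites must leave an edge before a vertex and join the perpendicular edge after that vertex. It merely rounds a corner and does not affect the middle third of any edge. There are $2^{m-1}$ roundings with $m$ empty sites. Summing over them multiplies the weight of a grid path by

$$\rho=1+\sum_{m=1}^{s/4}2^{m-1}e^{-\beta(1-\epsilon_k)m}\le2\tag{6}$$

for each turn, or by less for turns close to $p$ or $p'$.

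Conditioned on $p$ and $p'$, the part between them is an unconstrained polymer with these ends. There are at most $2^{n/s+2}$ grid paths $\pi$ joining them. Each costs $\Omega I(\pi)+O^*(\lambda^3)$, where $I(\pi)=\sum_{e\in\pi}I_e$ is an integer. Since $n/s=O^*(\lambda^3)\ll\Omega$, *the polymer is likely a rounded grid path that minimizes $I$.*

The fourth step identifies the minimizers. Put $\Phi=\Phi(a,b)$ and

$$F(j)=2Wj^2+4W\Phi\,(J-j)=F(\Phi)+2W(j-\Phi)^2 .$$

One candidate follows the rim, descends straight to the start of track $(a,b)$, follows a route, and climbs straight back to the rim. The descent and the climb fit between $p$ and $p'$, since they take a time $O^*(s)\ll\Delta/\sqrt\omega$. This candidate has $I\le F(\Phi)+2k$.

Now let a grid path reach the maximal depth $z$, and put $j=\lfloor\sqrt{z/W}\rfloor$. It crosses every layer of edges between the rim and depth $z$ at least twice. At most $2kJ$ of these layers contain free edges. Its tolls add up to at least $4W\Phi(J-j)$. Hence

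$$I\ge F(j)-4kJ .\tag{7}$$

As $4kJ+2k<W$, a minimizer has $j=\Phi$ and exceeds the bound (7) by less than $W$.

It therefore passes every gate at a depth of at least $W\Phi^2$, since otherwise it would pay an additional toll of at least $4W$. Between gates $a$ and $b$ it touches neither the rim nor a shallower track, since going there and back would add at least $2(W-2k)>W$. Deeper tracks are excluded by $j=\Phi$.

A minimizer has only $O^*(1)$ edges that are not free, whereas consecutive gates are at least $\lambda^3/k^2$ edges apart. So it uses an edge of track $(a,b)$ between gates $a$ and $a+1$, and another between gates $b-1$ and $b$. In between it stays on the track, because otherwise substituting a route would lower $I$ without changing the tolls. Thus *every minimizer follows a route of track $(a,b)$ from gate $a+1$ to gate $b-1$.*

Condition on the polymer passing the midpoints of the first and the last edge of this stretch, which are common to all routes. All routes have the same tolls, fees and number of turns. By Eq. (6), the total weight of the rounded versions of route $\ell$ is exactly a constant times $e^{-\beta E_\ell}$. Up to a vanishing error in total variation, independent replicas on this ribbon therefore choose their routes as the replicas of its tree choose their leaves. Their overlaps likely satisfy

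$$q_{12}=Q_{\ell_1\ell_2}+O(\Delta/n)=Q_{\ell_1\ell_2}+O(1/\omega).\tag{8}$$

The fifth step shows that all replicas choose the same ribbon, and that this choice does not bias the tree. Let $Z_\pm$ be the total weight of the polymers that avoid the grid $\mp$ and traverse the middle thirds of at least $n/(2s)$ edges of the grid $\pm$. By the preceding steps, $(Z_++Z_-)/Z\to1$.

Let $Z^0_\pm$ be the same sums with the tree energies of both ribbons set to zero. Only $O^*(1)$ edges carry such energies, so $|\ln Z_\pm-\ln Z_\pm^0|=\beta\,O^*(1)$. The fee $f_+$ does not enter $Z_-^0$, whereas

$$\partial\ln Z_+^0/\partial f_+\le-\beta n/(2s).$$

The fee is uniform and independent of (i)–(iii). Averaging over it gives

$$\mathrm{Prob}\left(|\ln Z_+^0-\ln Z_-^0|\le\lambda^2\right)\le\frac{4s\lambda^2}{\beta n}=O^*(1/\lambda).$$

So the side with the larger $Z^0$ likely carries all but a vanishing fraction of the Gibbs weight. That side is determined without reference to the tree samples of the two ribbons. Given $k$, its tree is therefore an unbiased sample of tree $k$. Together with Eq. (8) and $k\to\infty$, this proves part (A).

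For part (B), recall the cascades of Ruelle [14]. Take $0<x_1<\dots<x_r<1$ and a tree with $r$ levels and infinitely many children per vertex. Label the children of each vertex by the arrival times of an independent unit Poisson process. A leaf whose ancestral line has the labels $t_1,\dots,t_r$ receives the weight $\prod_it_i^{-1/x_i}$. Two leaves whose lines agree on exactly $i$ levels have overlap $i/r$. The following facts are standard (Chapter 2 of Ref. [2]):

- The total weight is almost surely finite, and two replicas obey $\mathrm{Prob}(q_{12}\le(i-1)/r)=x_i$.
- If these distributions converge weakly to one with distribution function $x(q)$, then the overlap arrays converge to a limit that depends only on $x$. This limit is the cascade with Parisi function $x$.
- The limit is ultrametric and satisfies the Ghirlanda–Guerra identities.

Choose the strictly increasing numbers

$$\chi_i=\Big(1-\frac1r\Big)\chi\Big(\frac{i-1}{r}\Big)+\frac{i}{r(r+1)}\in(0,1),$$

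and give each leaf the energy $E=\frac12\sum_i\chi_i^{-1}\ln t_i$. At any $T\le1/2$, the Boltzmann weights form the cascade with $x_i=2T\chi_i$. As $r\to\infty$, its overlap distribution converges to Eq. (2).

It remains to make the trees finite, simultaneously for all temperatures. Keep only the first $N_r$ children of each vertex. For all $\beta\ge2$, the discarded Gibbs probability is at most the sum of $e^{-2(E-E_{\min})}$ over the discarded leaves. This sum tends to zero almost surely as $N_r\to\infty$. Choose $N_r$, and then $C_r$, such that with probability at least $1-1/r$ the sum is below $1/r$ and all retained leaves have $E-E_{\min}\le C_r$.

For tree $k$, use the largest $r\le k$ with $N_r^{\,r}\le k$ and $C_r\le k$, or a single leaf if there is none. Order the leaves lexicographically and assign the energies $\min(E-E_{\min},k)$. Then $r\to\infty$ as $k\to\infty$, and part (B) follows from part (A). ∎

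The observables of Ref. [9] can now be given exactly. For $\chi(q)=q$, the limiting distribution of overlaps and its variance are

$$P(q)=2T+(1-2T)\,\delta(q-1),\qquad\sigma_q^2=\tfrac23T-T^2\qquad(0\le q\le1).$$

This is RSB with a continuum of levels. At $T=1/2$, every probability distribution on $[0,1]$ can be obtained by a suitable choice of $\chi$.

For three replicas ordered such that $q_{12}\le q_{13}\le q_{23}$, the difference $q_{13}-q_{12}$ tends to zero in probability. Whenever the limiting $\sigma_q$ is positive, the distribution of the ultrametricity measure $K=(q_{13}-q_{12})/\sigma_q$ thus converges to $\delta(K)$. The overlap distribution is also not self-averaging. By the Ghirlanda–Guerra identities, at each continuity point of $x$ the Gibbs probability of $q_{12}\le q$ has the limiting sample-to-sample variance $x(q)[1-x(q)]/3$, as in mean-field theory [1].

Part (A) also allows for a freezing transition at any chosen $T_g<1/2$. Use the random energy model [15] as tree $k$, with $2^N$ leaves, $N=\lfloor\log_2k\rfloor$, and zero mutual overlaps. Its independent Gaussian energies have variance $2NT_g^2\ln2$ and are shifted and capped as above. The known limit of this model [16] gives $P(q)=\delta(q)$ for $T_g<T\le1/2$, and $P(q)=(T/T_g)\delta(q)+(1-T/T_g)\delta(q-1)$ for $T<T_g$. The tree energies are subextensive, so this transition does not affect the free energy per monomer.

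Finally, the counting behind Eq. (3) determines the transition of the *Hash* and *Mondrian* ensembles of Ref. [9]. There $V=-1$ on $S=O(\ln L)$ straight segments, including the borders, and $V=0$ elsewhere. A polymer meets each segment during an interval of time, so there are at most $(n+2)^{2S}$ contact patterns. A pattern with $N$ contacts leaves at most $n-N+S$ steps undetermined. Its total weight is at most $2^{n-N+S}e^{\beta N}$. Conversely, $Z\ge e^{\beta(n+1)}$ because of the border path, and $Z\ge\binom{2L}{L}$. For every realization, therefore,

$$\ln Z=(n+1)\max(\beta,\ln2)+O(\ln^2L).$$

By convexity, the limiting energy per monomer jumps from $-1$ to $0$ at $T_c=1/\ln2\approx1.4427$. This agrees with the numerical value $1.439(8)$ and confirms the first-order character suspected in Ref. [9].

In summary, full RSB with an arbitrary Parisi function occurs for a directed polymer on the square lattice, in a bounded, translation-invariant and mixing medium, as $L\to\infty$ through all sizes. The ensemble is designed for this purpose. Its hierarchy is stored in the disorder, its potential takes a continuum of values, and the asymptotic regime lies far beyond the reach of simulations. The proof does not decide whether the *Mondrian* ensemble itself is ultrametric. It would be interesting to know how fast the correlations of the disorder can decay before RSB becomes impossible.

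---

[1] M. Mézard, G. Parisi, and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

[2] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013).

[3] A. Vijay, J. Kim, and J. Y. Lee, arXiv:2610.12441.

[4] S. Chatterjee, arXiv:2307.07634.

[5] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988).

[6] G. Ben Arous and P. Kivimae, arXiv:2605.05631.

[7] S. Franz and G. Parisi, arXiv:cond-mat/0006188.

[8] M. Ueda, J. Stat. Mech. (2019) 053302.

[9] A. K. Hartmann, arXiv:2108.09815; EPL **137**, 41002 (2022).

[10] P. Krabbe, H. Schawe, and A. K. Hartmann, arXiv:2208.14955.

[11] O. Häggström and R. Meester, Ann. Probab. **23**, 1511 (1995).

[12] K. S. Alexander and Q. Berger, arXiv:1709.09072.

[13] A. Lambert and G. Uribe Bravo, *p*-Adic Numbers Ultrametric Anal. Appl. **9**, 22 (2017).

[14] D. Ruelle, Commun. Math. Phys. **108**, 225 (1987).

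[15] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[16] A. Bovier, *Statistical Mechanics of Disordered Systems* (Cambridge University Press, 2006), Chapter 9.
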